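# Lepton Flavor Violation and the Majorana Mass Scale in the General SUSY See-Saw Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare lepton decays measure the Majorana mass scale of the SUSY see-saw if the heavy neutrinos are degenerate and the Casas–Ibarra matrix $R$ is real. We drop both assumptions. In leading-log approximation, $\mu\to e\gamma$ can then always be switched off. The three radiative decays together nevertheless bound the lightest Majorana mass, for every complex $R$, as long as the spread of the heavy masses stays below a critical value fixed by the light neutrinos. If larger spreads are allowed, no bound exists. We give explicit inequalities, which become optimal for a nearly massless lightest neutrino, and evaluate them for present data.

## 1. Neutrino oscillations

Oscillation experiments have by now fixed all three mixing angles and both mass splittings. We write the light mass matrix as $M_\nu=U^*\,{\rm diag}(m_1,m_2,m_3)\,U^\dagger$, denote its elements by $m_{\alpha\beta}$, and set $p_{\alpha i}=|U_{\alpha i}|^2$. For normal (NO) and inverted (IO) ordering, the best fits of [1], including the Super-Kamiokande atmospheric data, are

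| | $s_{12}^2$ | $s_{13}^2$ | $s_{23}^2$ | $\delta$ | $\Delta m^2_{21}$ [meV$^2$] | large splitting [meV$^2$] |
|---|---|---|---|---|---|---|
| NO | 0.308 | 0.02215 | 0.470 | $212^\circ$ | 74.9 | $\Delta m^2_{31}=2513$ |
| IO | 0.308 | 0.02231 | 0.550 | $274^\circ$ | 74.9 | $\Delta m^2_{32}=-2484$ |

They correspond to

$$
p^{\rm NO}=\begin{pmatrix}.67667&.30118&.02215\\ .11228&.42813&.45959\\ .21105&.27069&.51826\end{pmatrix},\qquad
p^{\rm IO}=\begin{pmatrix}.67656&.30113&.02231\\ .15188&.31039&.53773\\ .17156&.38848&.43996\end{pmatrix}. \tag{1}
$$

The Majorana phases and the lightest mass $m_\ell$ are unknown. Here $\ell=1$ for NO and $\ell=3$ for IO, and we assume $m_\ell>0$.

Two combinations of the mixing parameters will be needed. With $\xi_{\alpha i}=p_{\alpha i}/p_{ei}$, let

$$
r_\alpha=\frac{\xi_{\alpha2}-\xi_{\alpha1}}{\xi_{\alpha3}-\xi_{\alpha1}}\quad(\alpha=\mu,\tau),\qquad r_-=\min_\alpha r_\alpha,\quad r_+=\max_\alpha r_\alpha . \tag{2}
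$$

In terms of $j=\sin2\theta_{12}\,s_{13}s_{23}c_{23}\cos\delta$, the numerators are

$$
\xi_{\mu2}-\xi_{\mu1}=\frac{c_{23}^2\cos2\theta_{12}-j}{s_{12}^2c_{12}^2c_{13}^2},\qquad
\xi_{\tau2}-\xi_{\tau1}=\frac{s_{23}^2\cos2\theta_{12}+j}{s_{12}^2c_{12}^2c_{13}^2}. \tag{3}
$$

Within the $3\sigma$ ranges of [1] one has $\cos2\theta_{12}\ge0.31$, $0.41<s_{23}^2<0.59$ and $|j|<0.074$, as well as $\xi_{\alpha2}<4$ and $\xi_{\alpha3}>16$ for $\alpha=\mu,\tau$. Hence $0<r_-\le r_+<1$.

## 2. SUSY see-saw and sum rules for the slepton mass matrix

We consider the MSSM with three right-handed neutrinos of masses $M_1\le M_2\le M_3<M_X/e$, and with universal soft terms at $M_X$. In the mass basis of the charged leptons and heavy neutrinos, $M_\nu=v_u^2\,Y_\nu^TM^{-1}Y_\nu$. The leading-log correction to the left-handed slepton masses is [2,3]

$$
\delta m_L^2=-\frac{3m_0^2+A_0^2}{8\pi^2}\,P,\qquad P=Y_\nu^\dagger LY_\nu,\qquad L={\rm diag}\Big(\ln\frac{M_X}{M_k}\Big). \tag{4}
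$$

As in [4], we absorb the logarithms by defining $Z=L^{1/2}Y_\nu$ and $\lambda=ML/v_u^2$. Then

$$
M_\nu=Z^T\lambda^{-1}Z,\qquad P=Z^\dagger Z . \tag{5}
$$

The $\lambda_k$ are ordered like the $M_k$. We measure their spread by

$$
K=\lambda_3/\lambda_1\le M_3/M_1 .
$$

By a *model* we mean any solution $(Z,\lambda)$ of the first equation in (5). The general solution is [3]

$$
Z=\sqrt\lambda\,R\,\sqrt m\,U^\dagger,\qquad R^TR=1,\qquad m={\rm diag}(m_i). \tag{6}
$$

The rescaling $(Z,\lambda)\to(\sqrt s\,Z,s\lambda)$ maps models to models. The bounds derived below are exact consequences of (5).

For $K=1$ and real $R$ one has $P=\lambda_1UmU^\dagger$. This is the case in which Deppisch, Päs, Redelbach, Rückl and Shimizu showed how to determine the Majorana scale from lepton flavor violation (LFV) [5]. Complex $R$ can enhance or suppress the rates, as seen in parameter studies [3,6,7]. If the heavy masses are unrestricted, every positive matrix $P$ is possible [8,4], and nothing can be concluded.

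Analytic constraints have been obtained in two special settings. With two right-handed neutrinos, $P$ has a known null vector, and the heavy masses can be reconstructed from its off-diagonal elements [9]. With hierarchical Yukawa eigenvalues and no cancellations, $\mu\to e\gamma$ bounds $M_1$ [10]. Here we keep three heavy neutrinos and a nonzero $m_\ell$, and we allow arbitrary cancellations.

Our starting point is to determine which vectors can occur as a column of $P$. Fix a flavor $\alpha$ with unit vector $e_\alpha$. For a vector $q$ with $x\equiv q_\alpha>0$, define

$$
B=q^T(M_\nu^{-1})^*q=\sum_i\frac{(U^\dagger q)_i^2}{m_i}. \tag{7}
$$

*If $q=Pe_\alpha$ in some model, then*

$$
\begin{aligned}
&\frac{|B-\lambda_3^2m_{\alpha\alpha}|}{\lambda_3}+\frac{|B-\lambda_1^2m_{\alpha\alpha}|}{\lambda_1}\le\Big(K-\frac1K\Big)x &&(K>1),\\
&B=\lambda_1^2m_{\alpha\alpha},\qquad x\ge\lambda_1|m_{\alpha\alpha}| &&(K=1).
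\end{aligned}\tag{8}
$$

*Conversely, for any given heavy spectrum, every $q$ which satisfies (8) and $m_{\alpha\alpha}B^*\ne x^2$ equals $Pe_\alpha$ for some $R$.*

To prove necessity, put $z=Ze_\alpha$. From $q=Z^\dagger z$ and $M_\nu^{-1}=Z^{-1}\lambda (Z^T)^{-1}$ one obtains the sum rules

$$
x=\sum_k|z_k|^2,\qquad m_{\alpha\alpha}=\sum_k\frac{z_k^2}{\lambda_k},\qquad B=\sum_k\lambda_kz_k^2 . \tag{9}
$$

These give the case $K=1$ at once. For $K>1$, the left side of (8) is at most

$$
\sum_k|z_k|^2\Big(\frac{\lambda_3}{\lambda_k}-\frac{\lambda_k}{\lambda_3}+\frac{\lambda_k}{\lambda_1}-\frac{\lambda_1}{\lambda_k}\Big).
$$

The bracket is convex in $\lambda_k$ and equals $K-1/K$ at both $\lambda_1$ and $\lambda_3$. This proves (8).

For the converse we first solve (9) for $z$. Set $z_2^2=t\ge0$. For $K>1$, the last two sum rules fix $z_1^2$ and $z_3^2$ as linear functions of $t$. At $t=0$, the sum $\sum|z_k|^2$ equals the left side of (8) divided by $K-1/K$. For $K=1$, take $z_3=0$ and $z_1^2=\lambda_1m_{\alpha\alpha}-t$. In both cases $\sum|z_k|^2$ is continuous in $t$, at most $x$ at $t=0$, and unbounded. It therefore equals $x$ for some $t$.

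The remaining step is a special case of Witt's extension theorem. Let $f=M_\nu^{-1}q^*$. By (9), the pair $(e_\alpha,f)$ under the bilinear form $M_\nu$ and the pair $(z,\lambda z^*)$ under the form $\lambda^{-1}$ have the same Gram matrix

$$
\begin{pmatrix}m_{\alpha\alpha}&x\\ x&B^*\end{pmatrix}.
$$

This matrix is invertible by assumption. Each pair can thus be completed to a basis by a vector which is orthogonal to it, and has unit square, in the respective form. Let $Z$ map the first basis to the second. Then $Z^T\lambda^{-1}Z=M_\nu$, and

$$
Z^Tz^*=Z^T\lambda^{-1}Zf=M_\nu f=q^* .
$$

Hence $Z^\dagger Ze_\alpha=q$, as claimed.

In particular, all conditions of the converse are met, for every heavy spectrum, if

$$
B=\lambda_1^2m_{\alpha\alpha}\quad\text{and}\quad x>\lambda_1|m_{\alpha\alpha}| . \tag{10}
$$

## 3. Charged lepton flavor violation

To first order in the mass insertion, $Br(l_\alpha\to l_\beta\gamma)$ is $|P_{\alpha\beta}|^2$ times a factor fixed by the SUSY parameters [2,3]. At the same order, $P_{\alpha\beta}$ governs the amplitude for $l_\alpha^-l_\beta^+$ final states in slepton-pair production. We therefore state all results in terms of $P$.

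The $e\mu$ channel alone is not sufficient: *for every $M_\nu$ and every heavy spectrum, there is an $R$ with $P_{e\mu}=0$.*

Indeed, the $\tau$ row of $M_\nu^{-1}$ is nonzero. We can therefore choose $\alpha\in\{e,\mu\}$ such that $(M_\nu^{-1})_{\tau\alpha}$ and $(M_\nu^{-1})_{\tau\tau}$ do not both vanish. Take $q=xe_\alpha+te_\tau$ with $x>\lambda_1|m_{\alpha\alpha}|$. Then $B$ is a nonconstant polynomial in $t$, so (10) has a solution. The suppressions found in examples in [3,7] are thus always available. Beyond the order considered here, $\mu\to e\gamma$ also receives a contribution proportional to $P_{e\tau}P_{\tau\mu}$ [11].

The situation changes when the $\tau$ channels are included. Define

$$
a_\beta=|U_{\beta\ell}|,\qquad \sigma_\beta=\sum_{i\ne\ell}\frac{p_{\beta i}}{m_i},\qquad \kappa=\frac{(K+1)^2}{4K}.
$$

*In every model, and for each $\alpha$ with $m_{\alpha\alpha}\neq0$,*

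$$
\boxed{\;\sum_{\beta\ne\alpha}\big(a_\beta+\sqrt{m_\ell\sigma_\beta}\,\big)\,|P_{\alpha\beta}|\;\ge\;\lambda_1|m_{\alpha\alpha}|\left[a_\alpha-\sqrt{m_\ell\Big(\sigma_\alpha+\frac{\kappa}{|m_{\alpha\alpha}|}\Big)}\,\right].\;} \tag{11}
$$

Whenever the square bracket is positive, this is an upper bound on $M_1$ which does not depend on $R$.

For the proof, note that $\lambda_k+\lambda_1\lambda_3/\lambda_k\le\lambda_1+\lambda_3$. The sum rules (9) then give $|B|+\lambda_1\lambda_3|m_{\alpha\alpha}|\le(\lambda_1+\lambda_3)x$. As in Kantorovich's inequality, comparing arithmetic and geometric means yields

$$
|m_{\alpha\alpha}B|\le\kappa x^2 . \tag{12}
$$

Let $S=\sum_{\beta\neq\alpha}\sqrt{\sigma_\beta}\,|q_\beta|$. By the triangle inequality,

$$
\sum_{i\ne\ell}\frac{|(U^\dagger q)_i|^2}{m_i}\le(x\sqrt{\sigma_\alpha}+S)^2 .
$$

Isolating the term $i=\ell$ in (7), we find

$$
\frac{|(U^\dagger q)_\ell|^2}{m_\ell}\le\frac{\kappa x^2}{|m_{\alpha\alpha}|}+(x\sqrt{\sigma_\alpha}+S)^2\le\Big(x\sqrt{\sigma_\alpha+\kappa/|m_{\alpha\alpha}|}+S\Big)^2 .
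$$

On the other hand, $|(U^\dagger q)_\ell|\ge a_\alpha x-\sum_{\beta\ne\alpha}a_\beta|q_\beta|$. The left side of (11) is therefore at least $x$ times the square bracket. If the bracket is negative there is nothing to prove. Otherwise (11) follows from $x\ge\lambda_1|m_{\alpha\alpha}|$, which is implied by (9).

For each $\alpha$, the bound (11) becomes optimal as $m_\ell\to0$ at fixed $U$ and fixed heavy masses, provided $m_{\alpha\alpha}$ has a nonzero limit. To see this, choose either $\beta\neq\alpha$ and any $\eta>0$. Take $q=xe_\alpha+te_\beta$ with $x=(1+\eta)\lambda_1|m_{\alpha\alpha}|$, and solve (10) for $t$. After multiplication by $m_\ell$, this quadratic equation tends to

$$
(U^*_{\alpha\ell}x+U^*_{\beta\ell}t)^2=0 .
$$

Hence $|t|\to xa_\alpha/a_\beta$, and the ratio of the two sides of (11) tends to $1+\eta$. The limiting equation is the null-vector relation of [9].

## 4. Critical spread of the heavy masses

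The bracket in (11) turns negative when $m_\ell$ or $K$ is too large. We now determine when a bound exists at all.

Let ${\rm cond}$ denote the ratio of the largest to the smallest singular value. A model has diagonal $P=X$ precisely if $Z=WX^{1/2}$ with $W$ unitary, that is, if

$$
X^{-1/2}M_\nu X^{-1/2}=W^T\lambda^{-1}W .
$$

By Takagi's factorization, such a model exists for every positive diagonal $X$ [8,4]. The infimum of $K$ over all models without LFV is therefore

$$
K_*=\inf_{D}\ {\rm cond}(DM_\nu D), \tag{13}
$$

where $D$ runs over positive diagonal matrices. Minimal condition numbers of this kind are familiar in control theory [12]. The one-loop running of $M_\nu$ below $M_1$ has the form $M_\nu\to DM_\nu D$, so it does not change $K_*$.

If spreads above $K_*$ are admitted, there are models without LFV. These can be rescaled freely, so LFV searches set no bound on $M_1$. Below $K_*$ the opposite holds.

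*For $K<K_*$, the weights $w_{\alpha\beta}=\max(|m_{\alpha\alpha}m_{\beta\beta}|,|m_{\alpha\beta}|^2)$, $\alpha\neq\beta$, are positive, and every model obeys*

$$
\boxed{\;\sum_{\alpha<\beta}\frac{|P_{\alpha\beta}|^2}{w_{\alpha\beta}}\;\ge\;\frac34\,\frac{(\rho-1)^2}{\rho^2+\rho+1}\,\lambda_1^2\qquad\text{for any }1<\rho\le K_*/K .\;} \tag{14}
$$

Suppose first that a weight vanishes, say $m_{\alpha\alpha}=m_{\alpha\beta}=0$, and call the third flavor $\gamma$. Invertibility of $M_\nu$ requires $m_{\alpha\gamma}m_{\beta\beta}\neq0$. Take $D_\alpha=1/(t|m_{\alpha\gamma}|)$, $D_\beta=|m_{\beta\beta}|^{-1/2}$ and $D_\gamma=t$. As $t\to0$, $DM_\nu D$ tends to a unitary matrix. Then $K_*=1$, which contradicts $K<K_*$.

Now put $x_\alpha=P_{\alpha\alpha}$, $X={\rm diag}(x_\alpha)$, $V=ZX^{-1/2}$ and $C=V^\dagger V$. Since $X^{-1/2}M_\nu X^{-1/2}=V^T\lambda^{-1}V$, we have $K_*\le K\,{\rm cond}\,C$, and so ${\rm cond}\,C\ge\rho$.

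The matrix $C$ has unit diagonal. Write its eigenvalues as $1+d_i$, with $d_1\ge d_2\ge d_3$ and $\sum d_i=0$. Then $d_1-\rho d_3\ge\rho-1$. The projection of $(1,0,-\rho)$ orthogonal to $(1,1,1)$ has squared length $\frac23(\rho^2+\rho+1)$. The Cauchy–Schwarz inequality thus gives

$$
\sum_{\alpha<\beta}\frac{|P_{\alpha\beta}|^2}{x_\alpha x_\beta}=\frac12\sum_id_i^2\ge\frac34\,\frac{(\rho-1)^2}{\rho^2+\rho+1}.
$$

Finally, (5) implies $\lambda_1|m_{\alpha\beta}|\le\sqrt{x_\alpha x_\beta}$ for all $\alpha$ and $\beta$. Hence $x_\alpha x_\beta\ge\lambda_1^2w_{\alpha\beta}$, which proves (14).

To apply (14), one needs lower bounds on $K_*$. The first follows from (12) with $q=xe_\alpha$:

$$
\frac{(K_*+1)^2}{4K_*}\ge|m_{\alpha\alpha}(M_\nu^{-1})_{\alpha\alpha}|\ge|m_{\alpha\alpha}|\Big(\frac{p_{\alpha\ell}}{m_\ell}-\sigma_\alpha\Big). \tag{15}
$$

The first inequality is of the relative-gain type known from [12].

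A second bound does not involve the Majorana phases. From (6),

$$
(U^\dagger PU)_{ii}=m_i\sum_k\lambda_k|R_{ki}|^2,\qquad (U^\dagger P^{-1}U)_{ii}=\frac1{m_i}\sum_k\frac{|R_{ki}|^2}{\lambda_k}.
$$

For diagonal $P$, and with the notation $\langle x\rangle_i=\sum_\alpha p_{\alpha i}x_\alpha$, this implies

$$
\lambda_1^2m_i^2\langle1/x\rangle_i\le\langle x\rangle_i\le\lambda_3^2m_i^2\langle1/x\rangle_i . \tag{16}
$$

Let $c$ and $c'$ be nonzero, nonnegative vectors with $\sum_ic_ip_{\alpha i}\ge\sum_ic'_ip_{\alpha i}$ for all $\alpha$. Then $\sum c_i\langle x\rangle_i\ge\sum c_i'\langle x\rangle_i$, and (16) gives

$$
\sum_\alpha \frac1{x_\alpha}\sum_i(K^2c_i-c_i')\,m_i^2p_{\alpha i}\ge0 .
$$

At least one term of the outer sum is nonnegative, so

$$
K_*^2\ge\min_\alpha\frac{\sum_ic_i'm_i^2p_{\alpha i}}{\sum_ic_im_i^2p_{\alpha i}} . \tag{17}
$$

This leads to a simple criterion for degenerate heavy neutrinos. *One has $K_*>1$ for all Majorana phases if*

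$$
\begin{aligned}
\text{(a) IO:}\quad&\frac{m_3^2}{m_2^2}\le\frac{r_-}{r_+};\\
\text{(b) NO:}\quad&\frac{m_2^2}{m_3^2}\le\frac{r_-}{r_+}\quad\text{and}\quad\frac{\Delta m^2_{21}}{\Delta m^2_{31}}<r_- .
\end{aligned}\tag{18}
$$

For the proof, consider the vectors $u(s)=\big((1-s)/p_{e1},\,0,\,s/p_{e3}\big)$ and $u'=(0,\,1/p_{e2},\,0)$. By (2), both $(c,c')=(u(r_+),u')$ and $(c,c')=(u',u(r_-))$ are admissible in (17). Moreover,

$$
\sum_i\big(u_i(s)-u_i'\big)m_i^2p_{\alpha i}=\xi_{\alpha1}\big[(1-s)m_1^2+sm_3^2-m_2^2\big]+(\xi_{\alpha3}-\xi_{\alpha1})(sm_3^2-r_\alpha m_2^2),
$$

where the last term is absent for $\alpha=e$. In case (a), with $s=r_+$, the first term is negative and the second is nonpositive. In case (b), with $s=r_-$, the first term is positive and the second is nonnegative. In both cases all three ratios in (17) exceed one.

The second condition in (b) cannot be relaxed to include equality. Suppose $\Delta m^2_{21}/\Delta m^2_{31}=r_\tau$. One may then take $m_i^2\propto\xi_{\tau i}$ and choose the Majorana phases such that $m_iU^*_{ei}\propto U_{\tau i}$. This gives $m_{ee}=m_{e\mu}=0$, and hence $K_*=1$. The same argument applies to $r_\mu$. These are the two-zero textures $A_1$ and $A_2$ of [13]. That the heavy masses can approach each other for small $m_{ee}$ and $m_{e\mu}$ was observed in [14].

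The exceptions can also be characterized exactly. *Degenerate heavy neutrinos allow $P=\lambda_1{\rm diag}(y_\alpha)$, with $y_\alpha>0$, for some $R$ and some Majorana phases if and only if*

$$
\langle y\rangle_i=m_i^2\langle1/y\rangle_i\quad(i=1,2,3),\qquad y_ey_\mu y_\tau=m_1m_2m_3 . \tag{19}
$$

Necessity follows from (16) and the determinant of (6).

Conversely, (19) says that the positive matrix $G=m^{-1/2}U^\dagger{\rm diag}(y)\,Um^{-1/2}$ has unit determinant and the same diagonal as $G^{-1}$. Its characteristic polynomial is then $t^3-Tt^2+Tt-1$ with $T={\rm tr}\,G$, so its eigenvalues are $g$, $1$ and $1/g$. If $g=1$, take $R=1$.

Otherwise let $v_+$, $v_0$ and $v_-$ be the corresponding unit eigenvectors. The matrix $G-G^{-1}=(g-1/g)(v_+v_+^\dagger-v_-v_-^\dagger)$ has zero diagonal, so $|v_{+i}|=|v_{-i}|$. Rephasing the columns of $U$, which amounts to a choice of Majorana phases, makes $v_-=v_+^*$. Then $v_0$ can be taken real, and $R=G^{1/2}$ satisfies $R^T=R^{-1}$. Inserting this $R$ in (6) gives the required $P$.

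## 5. Numerical results

All numbers below are direct evaluations of the preceding formulas with the input of section 1. The running of $M_\nu$ is neglected.

We begin with (11). Where its right side is positive, it increases with $|m_{\alpha\alpha}|$ and decreases with $K$. We may therefore replace $|m_{\alpha\alpha}|$ by its lower bound over the Majorana phases, which is the largest of the $p_{\alpha i}m_i$ minus the other two. Let

$$
\epsilon=\max(|P_{e\tau}|,|P_{\mu\tau}|)+2|P_{e\mu}| .
$$

The experimental limit on the last term is far stronger than the limits on the first. Using the better of the choices $\alpha=\mu$ and $\alpha=\tau$, one obtains $\epsilon\ge\lambda_1F$. With $v_u\le174$ GeV, this means

$$
M_1\ln\frac{M_X}{M_1}\le3.03\times10^{16}\ {\rm GeV}\ \frac{\epsilon}{F/{\rm meV}} . \tag{20}
$$

The following values of $F$, rounded down, hold for all $R$ and all Majorana phases.

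| $m_\ell$ [meV] | $K$ at most | $F$ [meV], NO | $F$ [meV], IO |
|---|---|---|---|
| $\to0$ | any fixed value | 14 | 8.8 |
| 0.1 | 1 | 8.4 | 7.0 |
| 0.1 | 10 | 6.9 | 6.1 |
| 0.1 | 100 | 2.2 | 2.0 |
| 1 | 1 | 2.4 | 3.4 |
| 1 | 10 | 0.68 | 1.0 |

For example, $\epsilon\le0.1$, $F=8.4$ meV and $M_X=2\times10^{16}$ GeV give $M_1<6.3\times10^{13}$ GeV.

Under the assumptions of [5], and for $m_\ell\to0$, one has $|P_{\mu\tau}|/\lambda_1=21.5$ meV (NO) or $24.1$ meV (IO). Given equal limits on the two $\tau$ amplitudes, dropping both assumptions thus weakens the bound on $\lambda_1$ from $\tau$ decays only by a factor of about 1.5 (NO) or 2.7 (IO).

We turn to the critical spread. For both orderings, (15) with $\alpha=\tau$ gives $K_*>13$ at $m_\ell=1$ meV and $K_*>180$ at $m_\ell=0.1$ meV. For NO, (17) with $c=(p_{\mu3}/p_{\mu1},0,0)$ and $c'=(0,0,1)$ gives

$$
K_*\ge\frac{m_3}{m_1}\sqrt{\frac{p_{e3}\,p_{\mu1}}{p_{e1}\,p_{\mu3}}}>0.089\,\frac{m_3}{m_1}. \tag{21}
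$$

This exceeds one for $m_1\le4.4$ meV.

For IO, criterion (18a) can be checked over the full $3\sigma$ ranges, where $0.440\le s_{23}^2\le0.584$, and for any $\delta$. The two numerators (3) differ at most by the factor

$$
\frac{0.31\cdot0.584+0.074}{0.31\cdot0.416-0.074}<4.65 .
$$

For the denominators in (2), we use $\xi_{\mu3}=s_{23}^2\cot^2\theta_{13}$, $\xi_{\tau3}=c_{23}^2\cot^2\theta_{13}$ and $\xi_{\alpha1}\tan^2\theta_{13}<0.014$. They differ at most by the factor $0.584/0.402<1.46$. Hence $r_+/r_-<6.8$.

Since $|\Delta m^2_{32}|\ge2421$ meV$^2$, condition (18a) holds for all $m_3\le20$ meV. This covers every inverted spectrum with $\sum m_i\le0.125$ eV, and so the whole range allowed by the cosmological limit of $0.12$ eV [15].

For NO, the answer depends on $\delta$. At the best-fit angles, $r_\mu$ and $r_\tau$ are monotonic in $\cos\delta$. For $-\frac12\le\cos\delta\le1$, both lie between 0.0303 and 0.0556, whereas $\Delta m^2_{21}/\Delta m^2_{31}=0.0298$. In this range of $\delta$, condition (18b) holds for all $m_1\le50$ meV.

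At the best-fit value $\delta=212^\circ$, however, $r_\tau=0.0254$, and an exception does occur. Take $y\propto(0.006,1,b)$ and define the $m_i$ by the first three equations in (19). In units $y_\mu=1$, one finds

| $b$ | $m_1^2$ | $m_2^2$ | $m_3^2$ | $(m_1m_2m_3/y_ey_\mu y_\tau)^2$ |
|---|---|---|---|---|
| 25 | 0.04776 | 0.14214 | 3.2158 | 0.970 |
| 27 | 0.05150 | 0.15283 | 3.4655 | 1.039 |

By continuity, the last equation in (19) holds at some intermediate $b$. The ratios $\langle y\rangle_i/\langle y\rangle_3$ and $\langle 1/y\rangle_3/\langle1/y\rangle_i$ are monotonic in $b$. Their endpoint values confine $\Delta m^2_{21}/\Delta m^2_{31}$ to the interval $(0.0296,0.0299)$, well inside the measured $0.0298\pm0.0008$. The overall scale of $y$ is free, and fixing it by $\Delta m^2_{31}$ gives $m_1\simeq6.2$ meV.

Three exactly degenerate heavy neutrinos can therefore reproduce the oscillation data with all three off-diagonal elements of $P$ equal to zero. The range $m_1\le4.4$ meV obtained from (21) cannot be extended to $6.2$ meV.

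## 6. Conclusions

The upper bound on the Majorana scale from LFV, obtained in [5] for degenerate heavy neutrinos and real $R$, has a counterpart in the general see-saw model with three right-handed neutrinos. It holds for all $R$ when the heavy mass spread is below $K_*$, and it fails when larger spreads are admitted. It must use the $\tau$ channels, because $P_{e\mu}$ can always be set to zero. It is consequently much weaker in absolute terms than the real-$R$ bound from $\mu\to e\gamma$.

For a nearly massless lightest neutrino, the bound (11) is optimal for each flavor and lies within a factor of 1.5 to 2.7 of the real-$R$ bound from $\tau$ decays. With degenerate heavy neutrinos, LFV is unavoidable for every inverted spectrum with $\sum m_i\le0.125$ eV, throughout the $3\sigma$ ranges of the oscillation data. For normal ordering at the best-fit angles and splittings, it is unavoidable if $\cos\delta\ge-\frac12$ and $m_1\le50$ meV. At $\delta=212^\circ$ it is unavoidable for $m_1\le4.4$ meV, but can vanish completely at $m_1\simeq6.2$ meV.

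These results rest on universal soft terms and the leading-log formula (4). We have not found $K_*$ in closed form, and we do not claim that the constants in (14), or in (11) at finite $m_\ell$, are optimal.
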